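\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantization of pseudoclassical models of relativistic particles\\
with arbitrary spin in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pseudoclassical action is constructed for every massive ($D\geq3$) and every
massless ($D\geq4$) particle of integer or half-integer spin with finitely many
polarizations, including mixed-symmetry and chiral ones. Spin is carried by real
Grassmann variables only. Canonical quantization gives the prescribed irreducible
representation of the Poincar\'e group exactly once, together with its
antiparticle, and is equivalent to a field theory of Bargmann--Wigner type. The
massive models are coupled to arbitrary electromagnetic and gravitational fields
with no change in the algebra of constraints. The coupling is exact in the
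classical theory and holds to all orders in the fields in the quantum theory.
\end{abstract}

\maketitle

\section{Introduction}

Pseudoclassical mechanics describes spin by anticommuting variables. Two questions
have accompanied it since the first models of spin one half \cite{BM}. Does every
relativistic particle have such a model? Can the model be placed in an external
field without losing its gauge symmetries?

The standard candidate for spin $N/2$ has $N$ local supersymmetries and a local
$O(N)$ symmetry \cite{GT,HPPT}. Gitman, Gon\c{c}alves and Tyutin \cite{GGT}
quantized it canonically for $N=2$, $D=4$, by the method of \cite{DI}, and obtained
the Proca and Maxwell theories. Their massive model needs a Chern--Simons term,
which exists only for $N=2$. For $N>2$ the massive model in $D=4$ has no physical
states \cite{DG}. In general the $N>2$ models describe massless particles in even
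dimensions and massive ones in odd dimensions, and only those whose Young diagram
is a rectangle of maximal height \cite{Siegel,BBCL}. Gauging subgroups of $O(N)$
has led to multiplets of particles \cite{BBCL2}, and there is a separate
construction for $D=3$ \cite{GT3}. Models of general spin are known with commuting
spin variables \cite{LSS,BJO}, and some of them admit classical interactions.

The second question has met with obstructions. With minimal supercharges,
supersymmetry is broken by an electromagnetic field for $N>1$, and by a generic
metric for $N>2$ \cite{HPPT,GGT}; constant curvature is an exception
\cite{KY,BBCL}. Bonocore, Kulesza and Pirsch \cite{BKP} proposed non-minimal
classical supercharges and found them to first order in the curvature, or to third
order in the spin. Quantum couplings of massive worldline models have been obtained
by the BRST method for spin one in fields obeying the Maxwell equations \cite{BFM},
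and for spin two on Ricci-flat spaces \cite{Fecit}.

Both questions were listed as open in \cite{DG}. Here we answer the first for all
spins, and the second for all spins at nonzero mass. We attach to the $O(N)$ model
a chain of real odd variables with orthogonal gauge groups. Quantization in the
scheme of \cite{GGT} then gives a single particle, whose highest weight
$(N_1/2,N_2/2,\ldots)$ is read off from the sizes of the groups. In $D=4$ the chain
consists of $N$ odd scalars, and the case $N=2$ returns the result of \cite{GGT}.
We then prove that for $m>0$ the supersymmetry algebra can be maintained in
arbitrary external fields, for all $N$ and $D$, without any field equations for the
background. The classical constraints are polynomials. The quantum constraints are
formal series in the curvatures, and to every order they preserve the number of
states and the scalar product. We make no claim about convergence of these series,
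and hence none about causality at finite field strength \cite{VZ}.

Several tools are borrowed. The representation theory of one link of the chain
belongs to skew Howe duality and the branching of rectangular representations
\cite{Howe}; we derive what we need. The chain is a fermionic analogue of the
Kraft--Procesi construction of nilpotent orbits \cite{KP}. The homotopy used for
the interaction is of the kind familiar from the conversion of second-class
constraints \cite{BT}. In field theory, related mechanisms for consistent massive
interactions are Stueckelberg symmetry \cite{BDGT} and, in $D=4$, chiral fields
\cite{OS}.

\section{Pseudoclassical models of particles with arbitrary spin}

We use $\eta_{\mu\nu}={\rm diag}(-1,1,\ldots,1)$ and set
\begin{equation}
d=\begin{cases}D-1,&m>0,\\ D-2,&m=0,\end{cases}
\qquad r=[d/2],\qquad d_k=d-2k .
\end{equation}
We assume $d\geq2$. A particle with finitely many polarizations is specified by its
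mass and by an irreducible representation $V_\lambda$ of $Spin(d)$. The components
of the highest weight are all integer or all half-integer, and
\begin{equation}\label{dom}
\lambda_1\geq\cdots\geq\lambda_{r-1}\geq|\lambda_r|,
\qquad \lambda_r\geq0\ \text{ for odd } d .
\end{equation}

Fix nonnegative integers $N_1,\ldots,N_r$ and write $s_k=N_k/2$, $N=N_1$, $s=s_1$.
The $O(N)$ model contains even variables $x^\mu,e$ and odd variables
$\psi_a^\mu,\xi_a,\chi_a$, where $a=1,\ldots,N$. The $\xi_a$, usually denoted
$\psi_a^5$, are absent for $m=0$. We add real odd matrices, inert under Lorentz
transformations,
\[
\alpha_k\ \text{ of size } N_k\times d_{k-1}\quad(2\leq k\leq r),\qquad
\beta_k\ \text{ of size } N_k\times d_k\quad(1\leq k\leq r),
\]
and even gauge fields $f_k\in so(N_k)$, $h_k\in so(d_k)$. Each matrix connects two
neighbouring groups of the chain
\begin{equation}\label{chain}
\text{Lorentz}\overset{\psi}{\longleftrightarrow}O(N_1)
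\overset{\beta_1}{\longleftrightarrow}SO(d_1)
\overset{\alpha_2}{\longleftrightarrow}O(N_2)
\overset{\beta_2}{\longleftrightarrow}\cdots
\overset{\beta_r}{\longleftrightarrow}SO(d_r).
\end{equation}
The last group is trivial, since $d_r$ is $0$ or $1$. The action is
\begin{align}\label{S}
S=\int d\tau\Big[&\frac1{2e}(\dot x^\mu-i\chi_a\psi_a^\mu)^2-\frac e2m^2
-im\chi_a\xi_a+\frac i2\psi_{a\mu}D_\tau\psi_a^\mu+\frac i2\xi_aD_\tau\xi_a
\nonumber\\
&+\frac i2\sum_{k=2}^r{\rm tr}\,\alpha_k^TD_\tau\alpha_k
+\frac i2\sum_{k=1}^r{\rm tr}\,\beta_k^TD_\tau\beta_k\Big].
\end{align}
Here $D_\tau=d/d\tau-f_1$ on $\psi$ and $\xi$, and
\[
D_\tau\alpha_k=\dot\alpha_k-f_k\alpha_k+\alpha_kh_{k-1},\qquad
D_\tau\beta_k=\dot\beta_k-f_k\beta_k+\beta_kh_k .
\]

The action is real and Poincar\'e invariant. Its gauge symmetries are the
reparametrizations, the groups $O(N_k)$ and $SO(d_k)$, and the supertransformations
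\begin{gather}
\delta x^\mu=i\epsilon_a\psi_a^\mu,\qquad
\delta\psi_a^\mu=-\frac{\epsilon_a}{e}(\dot x^\mu-i\chi_b\psi_b^\mu),\qquad
\delta\xi_a=-m\epsilon_a,\nonumber\\
\delta e=2i\chi_a\epsilon_a,\qquad \delta\chi_a=D_\tau\epsilon_a .
\end{gather}
These leave $\alpha_k,\beta_k,f_k,h_k$ unchanged, so the added terms do not affect
supersymmetry. The reflections in $O(N_k)$ are part of the gauge group.

\section{Hamiltonian formulation. Constraints. Physical variables}

To treat both kinds of particle together, we introduce vectors of
$\mathbb R^{1,d+1}$. For $m>0$ they are $P^A=(p^\mu,m)$ and
$\psi_a^A=(\psi_a^\mu,\xi_a)$, and for $m=0$ they are $p^\mu$ and $\psi_a^\mu$. The
first-order form of (\ref{S}) is
\begin{equation}\label{S1}
S=\int d\tau\Big[p_\mu\dot x^\mu+\frac i2\sum\vartheta\cdot\dot\vartheta
-eH-i\chi_aQ_a+\frac12\sum_k\big(f_{k\,ab}T^k_{ab}+h_{k\,ij}J^k_{ij}\big)\Big],
\end{equation}
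where $\vartheta$ runs over $\psi,\alpha,\beta$. The constraints are
\begin{gather}
H=\tfrac12P^2,\qquad Q_a=P\cdot\psi_a,\nonumber\\
T^k=-i(\alpha_k\alpha_k^T+\beta_k\beta_k^T),\qquad
J^k=-i(\beta_k^T\beta_k+\alpha_{k+1}^T\alpha_{k+1}).\label{con}
\end{gather}
Here $(\alpha_1\alpha_1^T)_{ab}$ stands for $\psi_a\cdot\psi_b$, and $J^r=0$. The
kinetic terms give $\{x^\mu,p_\nu\}=\delta^\mu_\nu$ and
$\{\psi_a^A,\psi_b^B\}=-i\delta_{ab}\eta^{AB}$, with Euclidean brackets of the same
form for $\alpha$ and $\beta$. Thus $\{Q_a,Q_b\}=-2i\delta_{ab}H$, while $T^k$ and
$J^k$ generate the rotations in (\ref{chain}). All the constraints (\ref{con}) are
first class.

Following \cite{DI,GGT}, we fix the symmetries generated by $H$ and $Q_a$ by
\begin{equation}
x^0=\zeta\tau,\qquad \psi_a^0=0,\qquad \zeta={\rm sign}\,p^0 .
\end{equation}
Then $p^0=\zeta\omega$ with $\omega=({\bf p}^2+m^2)^{1/2}$. The constraint $Q_a=0$
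says that $\psi_a$ is orthogonal to the spatial part ${\bf P}\in\mathbb R^{d+1}$ of
$P$. Complete the unit vector ${\bf P}/p^0$ to a positively oriented orthonormal
basis by vectors $e_i(p)$, $i=1,\ldots,d$, and put
\begin{equation}
\psi_a=e_i(p)\,\theta_a^i,\qquad
{\bf X}={\bf x}-\frac i2\,\theta_a^i\theta_a^j\;
e_i\cdot\frac{\partial e_j}{\partial{\bf p}} .
\end{equation}
For $m>0$ the frame can be chosen globally, because ${\bf P}/p^0$ stays in a
hemisphere for each $\zeta$. For $m=0$ it is chosen in patches.

From now on $\alpha_1$ denotes the $N\times d$ matrix $\theta$. Up to a total
derivative, the Lagrangian of (\ref{S1}) becomes
\begin{equation}\label{red}
{\bf p}\cdot\dot{\bf X}
+\frac i2\sum_{k=1}^r{\rm tr}\,(\alpha_k^T\dot\alpha_k+\beta_k^T\dot\beta_k)
-\omega+\frac12\sum_k\big(f_{k\,ab}T^k_{ab}+h_{k\,ij}J^k_{ij}\big).
\end{equation}
The variables ${\bf X},{\bf p},\alpha_k,\beta_k$ therefore have canonical Dirac
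brackets. The physical Hamiltonian is $\omega$, and the remaining constraints are
$T^k$ and $J^k$.

A Lorentz transformation $\Lambda$ must be accompanied by a shift of $\psi_a$ along
$P$ that restores the gauge. The combined transformation is
\begin{equation}\label{W}
p\to\Lambda p,\qquad \theta_a^i\to W_{ij}\theta_a^j,\qquad
W_{ij}(\Lambda,p)=e_i(\Lambda p)\cdot\Lambda e_j(p).
\end{equation}
The matrix $W\in SO(d)$ is the Wigner rotation, that is, the action of $\Lambda$ on
the spaces $P^\perp/P$. At $x^0=0$ each generator
$M^{\mu\nu}=x^\mu p^\nu-x^\nu p^\mu-i\psi_a^\mu\psi_a^\nu$ takes the form
\begin{equation}\label{M}
M={\bf b}(p)\cdot{\bf X}+\tfrac12w_{ij}(p)S^{ij},\qquad
S^{ij}=-i\theta_a^i\theta_a^j ,
\end{equation}
where ${\bf b}$ and $w$ are determined by the infinitesimal form of (\ref{W}).

\section{Quantization}

By (\ref{red}), $[X^i,p_j]=i\delta^i_j$, and the entries of $\alpha_k,\beta_k$
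become Hermitian, mutually anticommuting operators with square $1/2$. We order odd
factors antisymmetrically and even factors symmetrically. The constraints
$T^k,J^k$ are quadratic, so their algebra is unchanged. They have discrete spectra,
and we impose them on the states, as was done for the $O(2)$ constraint in
\cite{GGT}.

We call the matrix $(\alpha_k,\beta_k)$ the $k$th link. Each of its $N_k$ rows has
the even length $2(d_k+1)$. The irreducible module of all the odd operators is
therefore a tensor product of Dirac spinors, one for each row, and even operators
built from one row act on the corresponding factor.

Let $\Gamma_{ka}$ be the chirality matrix of row $a$ of link $k$. Conjugation by
$\Gamma_{ka}$ reverses that row and no other. If the columns of the link are paired
into creation and annihilation operators, $O(N_k)$ acts naturally on the resulting
Fock space, with generators $T^k$ and reflections $\pm\Gamma_{ka}$. This action may
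be multiplied by the determinant. The conditions of gauge invariance are thus
\begin{equation}\label{phys}
T^kf=0,\qquad J^kf=0,\qquad \Gamma_{ka}f=\sigma_kf ,
\end{equation}
where the signs $\sigma_k=\pm1$ are discrete Chern--Simons couplings, to be chosen
below. We solve (\ref{phys}) first for one link and then for the chain.

\subsection{One link}

Consider $N$ rows $\vartheta_a^I$, $I=1,\ldots,2n$, and let $s=N/2$. The generators
of $so(N)$ and $so(2n)$ are $T_{ab}=-i\vartheta_a^I\vartheta_b^I$ and
$L^{IJ}=-i\vartheta_a^I\vartheta_a^J$. For $a\neq b$ and $I\neq J$, with only the
indicated sums,
\[
T_{ab}^2=\frac n2+2\sum_{I<J}\vartheta_a^I\vartheta_a^J\vartheta_b^I\vartheta_b^J,
\qquad
(L^{IJ})^2=\frac N4-2\sum_{a<b}\vartheta_a^I\vartheta_a^J\vartheta_b^I\vartheta_b^J .
\]
The quartic terms cancel on summation, and
\begin{equation}\label{cas}
\sum_{a<b}T_{ab}^2+\sum_{I<J}(L^{IJ})^2=ns(s+n-1).
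\end{equation}
On a representation of highest weight $\mu$ the second sum equals
$\sum_i\mu_i(\mu_i+2n-2i)$. In a product of $N$ spinors $|\mu_i|\leq s$, so this sum
reaches the right side of (\ref{cas}) only for $\mu=(s,\ldots,s,\pm s)$. Each of
these weights occurs once, on the $N$th tensor power of the highest vector of a Weyl
module $\mathbb S$. The reflection condition selects one chirality. Hence the
$O(N)$-invariant states form one irreducible $so(2n)$ module
$U\subset\mathbb S^{\otimes N}$.

A spinor is called pure if it is annihilated by an isotropic $n$-plane in
$\mathbb C^{2n}$. The lines of pure spinors in $\mathbb S$ form the orbit of the
highest weight line, an irreducible variety of dimension $n(n-1)/2$ \cite{Che}.
Consequently
\begin{equation}\label{pure}
U={\rm span}\{v^{\otimes N}:\ v\in\mathbb S\ \text{pure}\}.
\end{equation}

Now let $n=l+j$ with $l,j\geq1$, and restrict $U$ to $so(l+2j)\oplus so(l)$. We
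shall show that, for one of the two chiralities,
\begin{equation}\label{branch}
U=\bigoplus_\nu V_{(s,\ldots,s,\nu)}\otimes V_\nu^* ,
\end{equation}
where $s$ is repeated $j$ times and $\nu$ runs over the highest weights of $so(l)$
with
\begin{equation}\label{range}
|\nu_i|\leq s,\qquad s-\nu_i\in\mathbb Z .
\end{equation}
For $l=1$ there is a single term, with $\nu$ empty.

We first reduce to the case $j=0$. Let $E\subset\mathbb C^{l+2j}$ be the isotropic
$j$-plane spanned by the vectors that raise the first $j$ components of the weight.
The spinors in $\mathbb S$ annihilated by $E$ form a Weyl module $\mathbb S'$ of
$E^\perp/E=\mathbb C^l\oplus\mathbb C^l$. They are pure in $\mathbb S$ exactly when
they are pure in $\mathbb S'$. Let $U'\subset U$ be the span of the $N$th powers of
these pure spinors.

An isotropic $n$-plane meets $\mathbb C^{l+2j}$ in dimension at least $j$, and for
$l\geq1$ the group $Spin(l+2j,\mathbb C)$ is transitive on isotropic $j$-planes. So
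this group can move any pure spinor into $\mathbb S'$, and by (\ref{pure}) it
generates $U$ from $U'$. On $U'$ the first $j$ components of the weight have their
maximal value $s$. Every positive root of $so(l+2j)$ that is not a root of its
subalgebra $so(l)$ raises one of these components, so its root vector annihilates
$U'$. A highest vector of weight $\nu$ for this $so(l)$ in $U'$ is therefore a
highest vector of weight $(s,\ldots,s,\nu)$ in $U$. It remains to prove that
$U'=\bigoplus_\nu V_\nu\otimes V_\nu^*$.

Realize the spinors of $\mathbb C^l\oplus\mathbb C^l$ on the Clifford algebra $C_l$
with generators $\gamma_i$. The two sets of gamma matrices act as $c\to\gamma_ic$
and $c\to i\hat c\gamma_i$, where the hat is the parity automorphism. Choose the
chirality for which $\mathbb S'$ is the even part $C_l^+$. The two groups $Spin(l)$
act on it by left and right multiplication. The element $1$ is pure, and its orbit
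is $Spin(l,\mathbb C)\subset C_l^+$. This orbit defines a family of lines of
dimension $l(l-1)/2$, which is therefore dense among the pure lines. Thus
\[
U'={\rm span}\{g^{\otimes N}:\ g\in Spin(l,\mathbb C)\}.
\]
The algebra $C_l^+$ acts faithfully on the Dirac spinors $\Delta$ of $so(l)$, so
$U'$ is the span of the group in ${\rm End}\,\Delta^{\otimes N}$. By Burnside's
theorem it equals $\bigoplus{\rm End}\,V_\nu$, with one term for each inequivalent
$V_\nu\subset\Delta^{\otimes N}$.

Such $\nu$ clearly obey (\ref{range}). Conversely, a highest weight obeying
(\ref{range}) is a sum of spinor highest weights and of weights
$(1,\ldots,1,0,\ldots,0)$, which are highest weights in $\Delta\otimes\Delta$. The
product of the corresponding highest vectors uses $2|\nu_1|$ factors $\Delta$. The
remaining $N-2|\nu_1|$ factors are even in number and can be paired into singlets.
This proves (\ref{branch}). For example, with $l=3$, $j=1$, $N=3$ the dimensions
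are $112=20\cdot4+16\cdot2$.

\subsection{Arbitrary spin}

Let $K_k$ be the space of states of the links $k,\ldots,r$ that are invariant under
$O(N_k)$ and all the groups to its right in (\ref{chain}). It is a module of
$so(d_{k-1})$, acting on $\alpha_k$. The solutions of (\ref{phys}) form $K_1$, on
which $so(d)$ acts by the spin operators $S^{ij}$. For every link with $d_k\geq1$
we choose $\sigma_k$ so that (\ref{branch}) holds with $j=1$, $l=d_k$.

For odd $d$ the last link has $l=1$, and $K_r=V_{(s_r)}$. For even $d$ it has
$n=1$, and $K_r$ is the one-dimensional $so(2)$ module of weight $\pm s_r$, with
the sign set by $\sigma_r$. For $k<r$, the space $K_k$ consists of the $so(d_k)$
singlets in $U_k\otimes K_{k+1}$, where $U_k$ is the module $U$ of link $k$. If
$K_{k+1}=V_\nu$, then (\ref{branch}) and Schur's lemma give
\[
K_k=\begin{cases}
V_{(s_k,\nu)},& s_k-|\nu_1|\in\{0,1,2,\ldots\},\\
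0,&\text{otherwise}.
\end{cases}
\]
By induction, physical states exist precisely when $N_1\geq\cdots\geq N_r$ and all
the $N_k$ have the same parity. In that case
\begin{equation}\label{K}
K_1=V_\lambda,\qquad \lambda=\tfrac12(N_1,\ldots,N_{r-1},\pm N_r),
\end{equation}
where the minus sign is available for even $d$. These are all the weights
(\ref{dom}).

A state is now a pair of square integrable functions $f_\zeta({\bf p})$,
$\zeta=\pm1$, with values in $V_\lambda$. For $m=0$ they are glued between patches
by the rotations of the frame. In the time $x^0=\zeta\tau$ they obey
$i\partial_0f_\zeta=\zeta\omega f_\zeta$. As in \cite{GGT}, $f_+$ describes the
particle and the complex conjugate of $f_-$ describes the antiparticle. The
operators (\ref{M}) are of first order in ${\bf X}=i\partial/\partial{\bf p}$. With
symmetric ordering they generate the action of (\ref{W}) on half-densities,
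\begin{equation}\label{wig}
f'_\zeta(\Lambda p)=\big(\omega(p)/\omega(\Lambda p)\big)^{1/2}
\rho_\lambda\big(W(\Lambda,p)\big)f_\zeta(p),
\end{equation}
where $\rho_\lambda$ is the representation on $V_\lambda$ and $W$ is lifted to
$Spin(d)$. For each $\zeta$ this is Wigner's irreducible unitary representation.
We have obtained the first result.

\emph{For every mass $m\geq0$ and every highest weight $\lambda$ of $Spin(d)$,
$d\geq2$, the action (\ref{S}) with $N_k=2|\lambda_k|$, quantized with the signs
chosen above, describes exactly one particle of mass $m$ and spin $\lambda$ and its
antiparticle.}

For $D=4$ and $m>0$ the only new variables are $N$ odd scalars $\beta_a$, and the
spin is $N/2$. At $N=2$ the operator $-i\beta_1\beta_2$ takes the place of the
Chern--Simons constant of \cite{GGT}. Its eigenvalues $\pm1/2$ are the two values
found there to give spin one, and the reflections identify the two theories.

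\subsection{Relation to field theory}

Let us keep all the $\psi_a^A$, with
$[\psi_a^A,\psi_b^B]_+=\delta_{ab}\eta^{AB}$, and impose all the constraints on a
field $\Psi(x)$. The rows of the first link now have length $2d$.

For a null vector $P$, take a null vector $\bar P$ with $\bar P\cdot P=1$ and
$\bar P\cdot e_i=0$. The operators $P\cdot\psi_a$ and $\bar P\cdot\psi_a$ are $N$
pairs of fermionic oscillators. The common kernel of the $Q_a$ is therefore an
irreducible module of $\theta_a^i=e_i\cdot\psi_a$ and of the chain variables. On
this kernel $\psi_a\cdot\psi_b=\theta_a^i\theta_b^i$ for $a\neq b$, and the
chirality matrices reduce, with a suitable orientation, to those in (\ref{phys}).
Thus the solutions with momentum $p$ form the space $V_\lambda$.

The algebraic constraints alone are solved by (\ref{branch}) with $j=2$, or
directly by (\ref{cas}) if $d=2$. They place $\Psi$ in the irreducible
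representation of $so(1,d+1)$ with highest weight $(s,\lambda)$ and generators
$\Sigma^{AB}=\frac12[\psi_a^A,\psi_a^B]$. The remaining constraints are equivalent
to
\begin{equation}\label{BW}
P^2\Psi=0,\qquad(\Sigma^{AB}P_B+sP^A)\Psi=0,\qquad p_\mu=-i\partial_\mu .
\end{equation}
Indeed, the second operator is $\psi_a^AQ_a$. Conversely, its contraction with
$\bar P_A$ is the sum of the commuting projectors $(\bar P\cdot\psi_a)Q_a$, and this
sum vanishes only on the common kernel of the $Q_a$.

Equations (\ref{BW}) are the known field-strength equations of a free particle
\cite{SZ}. For $D=4$ and $m>0$, the representation $(s,s)$ of $so(1,4)$ consists of
symmetric multispinors of rank $N$, and $Q_a\Psi=0$ is the Dirac equation on the
$a$th index. This is the Bargmann--Wigner system \cite{BaW}.

The two descriptions are connected by a transformation of Foldy--Wouthuysen type.
Fix a null vector $P_0=(1,{\bf n})$ with a transverse frame, and identify
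$V_\lambda$ with the solutions at $P_0$. Let ${\cal U}(p)\in Spin(d+1)$ carry $P_0$
and its frame to $P/p^0$ and $e_i(p)$. The general solution of (\ref{BW}) is
\begin{equation}\label{FW}
\Psi(x)=\sum_\zeta\int d{\bf p}\;e^{ip\cdot x}\Psi_\zeta({\bf p}),\qquad
\Psi_\zeta=\omega^{(N-1)/2}\,{\cal U}(p)f_\zeta .
\end{equation}
Write $\omega'=\omega(\Lambda p)$. The element
${\cal U}(\Lambda p)^{-1}\Lambda\,{\cal U}(p)$ multiplies $P_0$ by
$\omega'/\omega$. It is thus a product of a boost along ${\bf n}$, the rotation
$W$, and a null rotation. On the kernel of the $P_0\cdot\psi_a$, the boost generator
$\frac12[P_0\cdot\psi_a,\bar P_0\cdot\psi_a]$ equals $s$, and the null rotation
generators $\theta_a^i(P_0\cdot\psi_a)$ vanish. So the element acts as
$(\omega'/\omega)^s\rho_\lambda(W)$. The transformation law of a local field,
$\omega'\Psi'_\zeta(\Lambda p)=\omega\Lambda\Psi_\zeta(p)$, then becomes exactly
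(\ref{wig}). Moreover,
\begin{equation}\label{norm}
(f_\zeta,f_\zeta)=\int d{\bf p}\;\omega^{1-N}\Psi_\zeta^\dagger\Psi_\zeta .
\end{equation}
Hence (\ref{FW}) is a unitary, Poincar\'e covariant equivalence between the quantum
mechanics and the one-particle sector of the field theory.

\section{Massless case}

One may either set $m=0$ in the massive model or start from the massless action.

In the first case the variables $\xi_a$ remain, and we can take one of the $e_i$
along the extra direction. The Wigner rotations then lie in $SO(D-2)$. By the
branching rule for orthogonal groups, the limit contains once each massless
particle whose weight $\mu$ interlaces $\lambda$,
$\lambda_1\geq\mu_1\geq\lambda_2\geq\cdots$, with $\lambda_i-\mu_i\in\mathbb Z$ and
the last entry of the sequence taken in modulus. In $D=4$ these are the helicities
$-s,\ldots,s$.

The massless action has no $\xi_a$ and has the chain appropriate to $d=D-2$. By
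(\ref{K}) it gives any one of these particles separately. In $D=4$ it contains no
new variables and gives the helicity $\pm N/2$ selected by $\sigma_1$. Omitting the
reflection condition gives both helicities, and for $N=2$ this is the photon of
\cite{GGT}. The construction works equally in odd dimensions, where the massless
$O(N)$ model with $N>2$ is empty. In $D=11$, for instance, the choices
$(N_k)=(4,0,0,0)$, $(3,1,1,1)$ and $(2,2,2,0)$ give the graviton, the gravitino and
the three-form.

\section{Interaction with external fields}

Let $m>0$ and $N\geq1$. Consider an arbitrary metric with a spin structure and an
arbitrary electromagnetic potential, in which we absorb the charge. Put
$\pi_\mu=-i\nabla_\mu$, where $\nabla$ contains the potential and the spin
connection. We leave $T^k,J^k,\Gamma_{ka}$ unchanged. We look for an $O(N)$ vector
$Q_a$ and a scalar $H$, independent of the chain variables, such that
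\begin{equation}\label{alg}
[Q_a,Q_b]_+=2\delta_{ab}H,\qquad[H,Q_a]=0 .
\end{equation}
The whole algebra of constraints is then that of the free particle. With commuting
real parameters $u_a$ and $Q(u)=u_aQ_a$, the first relation reads $Q(u)^2=u^2H$,
and it implies the second.

\subsection{Quantum constraints}

Let ${\cal A}$ be the algebra of covariant differential operators formed, with
constant coefficients and all spacetime indices contracted, from $\pi_\mu$,
$\psi_a^\mu$, $\xi_a$ and the curvature factors $\nabla\cdots\nabla F$,
$\nabla\cdots\nabla R$. Let ${\cal A}_n$ be the span of the terms with at least $n$
curvature factors, so that ${\cal A}_n{\cal A}_{n'}\subset{\cal A}_{n+n'}$. Formal
adjoints refer to the indefinite Hermitian form $\bar\Psi\Psi'$ in which all the
odd generators are self-adjoint. Every operator has a unique expansion in
antisymmetrized products of the $\xi_a$. This defines its parts of $\xi$-degree
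$0,\ldots,N$.

We start from
\begin{equation}
Q_a^0=\pi_\mu\psi_a^\mu+m\xi_a,\qquad H^0=\tfrac12(\pi^2+m^2)+V .
\end{equation}
Here $V\in{\cal A}_1$ is any even, self-adjoint, $O(N)$-invariant operator without
$\xi$. It contains the magnetic moment and any other multipole couplings one wishes
to prescribe. Since $Q^0(u)^2-u^2H^0\in{\cal A}_1$, the relations (\ref{alg}) hold
at lowest order.

On polynomials in $u$ with coefficients in ${\cal A}_n/{\cal A}_{n+1}$, the graded
commutator with $Q^0(u)$ is the operator
\begin{equation}
\Omega=m\partial+\delta,\qquad\partial=u_a\frac{\partial}{\partial\xi_a},\qquad
\Omega^2=u^2[H^0,\,\cdot\,].
\end{equation}
The part $\delta$ comes from $\pi_\mu\psi_a^\mu$ and preserves the $\xi$-degree.
The part $\partial$ has the homotopy
\begin{equation}\label{hom}
\kappa=\xi_a\wedge\frac{\partial}{\partial u_a},\qquad
\partial\kappa+\kappa\partial=\deg_u+\deg_\xi .
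\end{equation}

Let $E$ be even and quadratic in $u$, and suppose that $\Omega E$ is divisible by
$u^2$. We claim that
\begin{equation}\label{exact}
E=\Omega Y+u^2C ,
\end{equation}
with $Y$ odd and linear in $u$, $C$ even and independent of $u$, and neither
containing a term of $\xi$-degree zero.

To see this, take the part $E_k$ of lowest $\xi$-degree $k$. The hypothesis in
degree $k-1$ gives $\partial E_k=u^2B$ with $B$ linear in $u$. Then $\partial B=0$,
because $\partial^2=0$. Define
\begin{equation}\label{rec}
C_k=\frac{\kappa B}{k},\qquad
Y_{k+1}=\frac{\kappa(E_k-u^2C_k)}{m(k+2)} ,
\end{equation}
with $B=0$ and $C_0=0$ when $k=0$. By (\ref{hom}), $\partial C_k=B$. Hence
$\partial(E_k-u^2C_k)=0$, and (\ref{hom}) gives $m\partial Y_{k+1}=E_k-u^2C_k$. The
difference $E-\Omega Y_{k+1}-u^2C_k$ has only terms of degree greater than $k$. It
again satisfies the hypothesis, because $\Omega^2$ is divisible by $u^2$. After at
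most $N+1$ steps nothing is left, which proves (\ref{exact}).

Now suppose that self-adjoint, $O(N)$-covariant $Q_a$ and $H$ have been found, with
$Q_a-Q_a^0\in{\cal A}_1$ and
\[
E=Q(u)^2-u^2H\in{\cal A}_n,\qquad n\geq1 .
\]
We have the identity $[Q(u),E]=-u^2[Q(u),H]$. Multiplication by $u^2$ is injective
on polynomials with coefficients in ${\cal A}/{\cal A}_n$, so
$[Q(u),H]\in{\cal A}_n$. Modulo ${\cal A}_{n+1}$ the identity then says that
$\Omega E$ is divisible by $u^2$, and (\ref{exact}) applies.

Choose representatives $Y,C\in{\cal A}_n$ without terms of $\xi$-degree zero. Since
$E$ is self-adjoint and $O(N)$ invariant, we may replace them by their self-adjoint
parts and average over $O(N)$. Then
\[
(Q(u)-Y)^2-u^2(H+C)=E-[Q(u),Y]_+-u^2C+Y^2\in{\cal A}_{n+1},
\]
and the induction continues with $Q(u)-Y$ and $H+C$. This gives the second result.

\emph{For $m>0$ and every $N$, $D$ and $V$, there are self-adjoint,
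$O(N)$-covariant formal series $Q_a,H$ that obey (\ref{alg}) on all backgrounds.
Each order is a covariant differential operator, and the terms without $\xi$ are
$\pi_\mu\psi_a^\mu$ and $H^0$.}

The corrections depend on $\xi$ and contain inverse powers of $m$. They lie outside
the minimal form of the supercharges assumed in the negative results, and the
argument does not extend to $m=0$.

As an example, take a constant field in flat space, $[\pi_\mu,\pi_\nu]=iF_{\mu\nu}$.
Put
\[
G_{ab}=\tfrac i2F_{\mu\nu}\psi_a^\mu\psi_b^\nu,\qquad
y_a=\tfrac i2F_{\mu\nu}\pi^\mu\psi_a^\nu,\qquad V=G_{cc} .
\]
With the minimal supercharges, this is the coupling found in \cite{GGT} to destroy
supersymmetry. Here $E=u_au_b(G_{ab}-\delta_{ab}G_{cc})$ and
$[\pi_\mu\psi_c^\mu,G_{ab}]=\delta_{ca}y_b+\delta_{cb}y_a$. The first step of
(\ref{rec}) leaves the remainder $(u^2\delta_{ab}-u_au_b)\xi_ay_b/m$, and the
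second leaves only terms of order $F^2$. The result is
\begin{align}
Q_a&=\pi_\mu\psi_a^\mu+m\xi_a-\frac1m(G_{ab}-\delta_{ab}G_{cc})\xi_b
-\frac1{2m^2}[\xi_a,\xi_b]\,y_b+O(F^2),\nonumber\\
H&=\tfrac12(\pi^2+m^2)+G_{cc}+O(F^2).
\end{align}
For $N=1$ the corrections vanish, and one recovers the Dirac operator.

\subsection{Classical constraints}

The same argument applies to covariant functions on phase space, with the graded
commutator replaced by $i$ times the bracket. In this case the iteration ends.
Assign to a monomial the weight
\[
w=n_{\rm odd}-2(n_F+2n_R+n_\nabla),
\]
where the four numbers count the odd variables, the factors $F$ and $R$, and the
derivatives acting on these factors. A bracket either removes two odd variables,
adds a derivative to a curvature factor, or replaces two momenta by $F$ or by
$R\psi\psi$. In each case it lowers $w$ by two.

Take $V$ of weight zero, as are $0$, $F\psi\psi$ and $R\psi\psi\psi\psi$. The
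recursion can then be carried out with $Q_a$ and $Y$ of weight one, and with $H$,
$E$ and $C$ of weight zero. A monomial of weight zero with $n$ curvature factors
contains at least $2n$ odd variables, and only $N(D+1)$ are available. Hence $E=0$
as soon as $2n>N(D+1)$.

\emph{The classical constraints are polynomials in the momenta, the odd variables
and the curvature factors, and they obey the free algebra exactly on every
background.}

With these constraints the action (\ref{S1}) retains all its gauge symmetries. For
the gauge conditions $x^0=\zeta\tau$, $\xi_a=0$, the matrix of brackets with
$H,Q_a$ is ${\rm diag}(\pi^0,-im\delta_{ab})$ up to nilpotent terms. It is
invertible on the mass shell when $x^0$ is a time coordinate, so the number of
degrees of freedom is that of the free particle.

\subsection{States and scalar product}

Closure of the quantum algebra does not by itself show that the states survive. To
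prove this, let the potential and the deviation of the vielbein from the flat one be
smooth, compactly supported and proportional to a formal parameter $t$. Then $Q_a$
and $H$ are power series in $t$, equal to the free operators outside the support.

Iteration with the retarded Klein--Gordon Green function gives a unique formal
solution of $H\Psi=0$ that equals a given free solution $\Psi_{\rm in}$ at early
times. At late times it equals a free solution ${\cal S}\Psi_{\rm in}$. Every
constraint, and every $\Gamma_{ka}-\sigma_k$, commutes with $H$. By uniqueness, it
annihilates $\Psi$ if and only if its free version annihilates $\Psi_{\rm in}$, and
${\cal S}$ commutes with the free version. Thus the physical solutions correspond
one to one to those of the free particle.

Take solutions with rapidly decreasing Cauchy data. Since $H$ is formally
self-adjoint, ${\cal S}$ preserves the Klein--Gordon form
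\[
\langle\Phi,\Psi\rangle
=i\int d{\bf x}\,(\bar\Phi\,\partial_0\Psi-\partial_0\bar\Phi\,\Psi).
\]
In the free theory $[Q_a,\psi_b^0]_+=p^0\delta_{ab}$, so each physical solution can
be written as
\begin{equation}\label{pot}
\Psi=Q_1\cdots Q_N\Phi,\qquad\Phi=(p^0)^{-N}\psi_N^0\cdots\psi_1^0\Psi .
\end{equation}
For two physical solutions define $(\Psi|\Psi')=\langle\Phi,\Psi'\rangle$. This
equals $\pm\langle\Psi,\Phi'\rangle$, so it is the same for every Klein--Gordon
solution $\Phi$ obeying the first equation of (\ref{pot}). Because
${\cal S}\Psi=Q_1\cdots Q_N{\cal S}\Phi$, the form $(\Psi|\Psi')$ is preserved by
${\cal S}$.

To evaluate it, use the positive product in which $\psi_a^0$ is anti-Hermitian and
the other odd generators are Hermitian. Up to a constant,
$\bar\Phi=\Phi^\dagger\psi_1^0\cdots\psi_N^0\,\Gamma^N$, where $\Gamma$ is the
product of all the $\Gamma_{ka}$. On physical states $\Gamma$ is a number.
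Inserting (\ref{pot}) and using (\ref{norm}), we find, up to a nonzero constant,
\begin{equation}
(\Psi|\Psi')=\sum_\zeta\int d{\bf p}\,(p^0)^{1-N}\Psi_\zeta^\dagger\Psi'_\zeta
=(f_+,f'_+)-(-1)^N(f_-,f'_-).
\end{equation}
Therefore, to all orders in the external fields, ${\cal S}$ is unitary for
half-integer spin and pseudo-unitary for integer spin. These are the conditions for
it to preserve, respectively, the canonical anticommutation and commutation
relations of the particle and antiparticle operators.

\end{document}
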